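\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition*}{Definition}

\newcommand{\nid}{\mathrm{N}}
\newcommand{\id}{\mathrm{E}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\I}{I}
\newcommand{\bits}{\{0,1\}}
\newcommand{\pre}{{\upharpoonright}}
\renewcommand{\mid}{\,|\,}

\begin{document}

\title{The algorithmic information distance has\\ no lossy encoding and no computable copy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The information distance $\id$ and its normalized version $\nid$ are not computable. We ask whether another representation of the data can help, and we allow noncomputable representations. The main result is a dichotomy. If a map sends $n$-bit strings at distance $O(\log n)$ to strings at distance $O(\log n)$, then, up to $O(\log n)$ bits, it is either algorithmically invertible on most inputs or constant on most inputs. If the map is injective, it is invertible in this sense on all inputs.

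It follows that no computable metric space is coarsely equivalent to $\id$, that every quasi-isometry of $\id$ is logarithmically close to the identity, and that $\id$ contains no rescaled copy of itself. We also show that no upper semicomputable function is within $1/10$ of $\nid$, however the strings are renamed. On the other hand, after a suitable renaming, any positive error can be achieved with one upward update per pair. Without renaming, $\Omega(\log n)$ updates are needed [B.~Bauwens and I.~Blinnikov, 2020].
\end{abstract}

\section{Introduction}

The information distance~\cite{bglvz} and the normalized information distance~\cite{similarity} of strings $x$ and $y$ are
\[
  \id(x,y) \;=\; \max\{\K(x\mid y),\K(y\mid x)\}
  \qquad\text{and}\qquad
  \nid(x,y) \;=\; \frac{\id(x,y)}{\max\{\K(x),\K(y)\}},
\]
where $\K$ is prefix Kolmogorov complexity. Appendix~\ref{sec:facts} lists the standard facts that we use. These distances are the ideal behind clustering by compression~\cite{clustering}, so one would like to know how close an algorithm can come to them.

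The known answers are negative. Terwijn, Torenvliet and Vit\'anyi~\cite{ttv} proved that $\nid$ is semicomputable neither from above nor from below. Ambos-Spies, Merkle and Terwijn~\cite{amt} excluded limit approximations with a bounded number of oscillations. Bauwens and Blinnikov~\cite{bb} showed that even if an error $\varepsilon<1/2$ is tolerated, the estimate for some pair of $n$-bit strings must be updated $\Omega(\log n)$ times.

In all these results the algorithm receives the strings themselves. This leaves two possibilities open. First, one might replace each string by a digest or a code, in such a way that similar strings get similar codes. Second, clustering only uses the table of distances, and this table might become computable when its rows and columns are listed in another order. We study both possibilities. For the first, we make only a weak requirement: strings that contain the same information should have codes that contain the same information.

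\begin{definition*}
A map $f\colon\bits^*\to\bits^*$ is {\em invariant} if for every $c$ there exists $c'$ such that for all $n\ge2$ and all $n$-bit strings $x,y$,
\[
  \id(x,y)\le c\log n \quad\Longrightarrow\quad \id(f(x),f(y))\le c'\log n .
\]
\end{definition*}

\noindent
The map need not be computable, and its values may be arbitrarily long. Computable injections are invariant, and so is the map from $x$ to a shortest program for~$x$. For any strings $z_0,z_1,\ldots$, the maps $x\mapsto\langle x,z_{|x|}\rangle$ and $x\mapsto z_{|x|}$ are invariant. Each of these maps keeps all the information in~$x$ or none of it. Our main result says that this always happens.

\begin{theorem}\label{th:main}
For every invariant $f$ there exists a constant $C$ such that for each $n\ge2$ one of the following holds.
\begin{itemize}
\item[(i)] $\K(x\mid f(x))\le C\log n$ for all but a fraction $1/n$ of the $n$-bit strings~$x$.
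\item[(ii)] For some string $z$, we have $\id(f(x),z)\le C\log n$ for all but a fraction $1/n$ of the $n$-bit strings~$x$.
\end{itemize}
If every value of $f$ has at most $n^{O(1)}$ preimages of length $n$, then the inequality in (i) holds for all $n$-bit~$x$.
\end{theorem}

\noindent
Thus no invariant rule extracts half of the information from a string. Also, no invariant injection hides its argument, even if it uses an infinite secret key. The precision is optimal, because deleting $\log n$ bits is invariant. The exceptional set is needed, as shown by the map from $x$ to the first $\K(x)$ bits of a fixed random sequence. The theorem remains true if the logarithmic bounds in the definition and in the conclusion are replaced by $o(n)$, and $n^{O(1)}$ by $2^{o(n)}$. Both versions follow from Proposition~\ref{prop:main} below.

\medskip
We turn to the second possibility. Again we ask for very little: only the difference between bounded and unbounded distances must be preserved.

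\begin{definition*}
Let $d$ be a distance on a set~$P$. A map $g\colon P\to\bits^*$ is a {\em coarse equivalence} if
\begin{itemize}[leftmargin=*]
\item on every set of pairs $(p,q)$, the value $d(p,q)$ is bounded if and only if $\id(g(p),g(q))$ is bounded, and
\item all strings are within a constant information distance of the range of~$g$.
\end{itemize}
\end{definition*}

\noindent
Quasi-isometries are a special case: they preserve distances up to multiplicative and additive constants. We do not assume that $g$ is computable.

\begin{theorem}\label{th:nocopy}
No computable metric on $\mathbb N$ is coarsely equivalent to~$\id$.
\end{theorem}

\noindent
The reason is that each string is encoded in the geometry around it. For the same reason, the information distance has essentially no symmetries.

\begin{theorem}\label{th:rigid}
Let $f\colon\bits^*\to\bits^*$.
\begin{itemize}
\item[(a)] If $f$ is a coarse equivalence from $\id$ to itself, then $\id(x,f(x))\le O(\log\K(x))$ for all~$x$.
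\item[(b)] If $s>0$ and $\id(f(x),f(y))=s\cdot\id(x,y)+o(n)$ for all $x,y$ of length at most $n$, then $s=1$ and $\id(x,f(x))\le o(|x|)$.
\end{itemize}
\end{theorem}

\noindent
Embeddings of other spaces into $\id$ were studied by Hutter~\cite{hutter} and Hou~\cite{hou}. Hutter asked whether $\id$ has scale-embeddings into itself. By item~(b) it has none, even with error~$o(n)$.

\medskip
For the normalized distance, the effect of renaming depends on the error and on the direction of the approximation.

\begin{definition*}
A function $d\colon\mathbb N^2\to\mathbb R$ is an {\em $\varepsilon$-copy} of $\nid$ if there exists a bijection $g\colon\mathbb N\to\bits^*$ such that $|d(p,q)-\nid(g(p),g(q))|\le\varepsilon$ for all $p$ and~$q$.
\end{definition*}

\begin{theorem}\label{th:nid}
\leavevmode
\begin{itemize}
\item[(a)] No $\frac1{10}$-copy of $\nid$ is upper semicomputable. In particular, none is computable.
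\item[(b)] For every $\varepsilon>0$, some $\varepsilon$-copy of $\nid$ is lower semicomputable, by an algorithm that updates its rational estimate at most once for each pair.
\item[(c)] For some $\varepsilon<1/2$, there exists a computable $\varepsilon$-copy of~$\nid$.
\end{itemize}
\end{theorem}

\noindent
So for small errors one upward update is enough, and no number of downward updates is. Items (b) and (c) show that both the logarithmic bound and the threshold $1/2$ in~\cite{bb} depend on how strings are named. We do not determine the best constant in~(a). We also leave open whether the bound in Theorem~\ref{th:rigid}(a) can be improved to~$O(1)$.

\medskip
The relation $\id(x,y)\le O(\log n)$ is a finite analogue of Turing equivalence, see~\cite{semilattice}. In this analogy, Theorem~\ref{th:main} corresponds to the first part of Martin's conjecture, which says that a definable Turing invariant function is, on a cone, constant in degree or above the identity. That statement is known for uniformly invariant functions~\cite{slamansteel} and for order-preserving functions~\cite{lutzsiskind}, and a version for Lebesgue measure appears in~\cite{measuremartin}. Theorem~\ref{th:rigid}(a) corresponds to the rigidity of the Turing degrees, for which a proof is given in~\cite{turingrigid}. We use none of these results.

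Our proofs attach to each string a sparse graph, its signature, whose vertices are nearby strings. An invariant map either collapses this graph or carries it to the neighbourhood of the image, where it can be found by enumeration. The counting behind this resembles the lower bounds for universal graphs in~\cite{universal}, and graphs whose structure identifies their vertices are studied in~\cite{selfordered}. As in Muchnik's theorem~\cite{muchnik}, we show that a random object has some decidable property and then take the first such object, which has logarithmic complexity.

\section{A sparse graph contains few signatures}\label{sec:sign}

Fix positive integers $n,\sigma,a,b$, which we call the {\em parameters}. Let $M=2^\sigma$.

\begin{definition*}
\leavevmode
\begin{itemize}[leftmargin=*]
\item A {\em host} is a directed graph with at most $2^b$ vertices and all out-degrees at most~$2^a$. Loops are allowed.
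\item A map $\varphi$ defined on $\bits^\sigma$ is {\em spread} if every set of at most $2^a$ values has at most $M/8$ preimages.
\item A {\em signature} is a list of $n+b+2$ permutations of~$\bits^\sigma$.
\item A signature {\em fits} in a host if there is a spread map $\varphi$ from $\bits^\sigma$ to the vertices of the host, such that $(\varphi(u),\varphi(\pi(u)))$ is an edge for all $u$ and all $\pi$ in the signature.
\end{itemize}
\end{definition*}

\noindent
The number of permutations does not depend on~$a$. This is important, because our hosts will have much larger degrees than our signatures.

\begin{lemma}\label{lem:sign}
Given the parameters, one can compute a signature for every string $w$ of length at most $n$, such that for each host, fewer than $(b+2)2^b$ strings have a signature that fits in it.
\end{lemma}

\begin{proof}
If $2^a>M$, no map is spread and there is nothing to prove. Assume $2^a\le M$, and let $V=2^b$. It is enough to consider hosts on the vertex set $\{1,\ldots,V\}$. Their number is at most
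\[
  (V+1)^{2^aV}\;\le\;2^{(b+1)MV}.
\]
Choose all permutations independently and uniformly. Fix a host and a spread map~$\varphi$. For each $u$, at most $M/8$ strings $v$ are mapped to an out-neighbour of~$\varphi(u)$. Hence one random permutation satisfies the edge condition with probability at most
\[
  (M/8)^M/M! \;\le\; (e/8)^M \;\le\; 2^{-M}.
\]
There are at most $V^M$ maps~$\varphi$. So a random signature fits in the host with probability at most $V^M2^{-M(n+b+2)}=2^{-M(n+2)}$.

Let $Q=(b+2)V$. The probability that some $Q$ different strings all have signatures that fit in the host is at most
\[
  2^{(n+1)Q}\cdot2^{-M(n+2)Q}\;\le\;2^{-MQ}\;=\;2^{-(b+2)MV}.
\]
The sum over all hosts is less than~$1$, so suitable signatures exist. The required property is decidable, and we find them by exhaustive search.
\end{proof}

\noindent
From now on, {\em the signature of $w$} is the one given by this lemma.

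\begin{lemma}\label{lem:decode}
Let $\sigma,a,b\le n$. Suppose that a fixed algorithm, given $y$ and the parameters, enumerates the vertices and edges of a host. If the signature of $w$ fits in this host, then $\K(w\mid y)\le b+O(\log n)$.
\end{lemma}

\begin{proof}
Whether a map is spread does not depend on the edges. So a signature that fits in the part of the host enumerated so far also fits in the whole host. We can therefore enumerate the strings whose signatures fit. We describe $w$ by the parameters and by its index in this enumeration, which is less than $(b+2)2^b$.
\end{proof}

\section{Invariant maps, two families of permutations}

We keep the notation of the previous section, and write $T=2^n$. A permutation $\tau$ of $\bits^n$ divides the $n$-bit strings into {\em clusters} $\{\tau(wu):u\in\bits^\sigma\}$, one for each $w\in\bits^{n-\sigma}$. The first lemma says that a map without a popular value is spread on many clusters, for one of a few fixed permutations.

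\begin{lemma}\label{lem:clusters}
Let $3\le\sigma<n$ and $M\ge n2^a$. Given the parameters, one can compute permutations $\tau_1,\ldots,\tau_{n+1}$ of $\bits^n$ with the following property. Let $f$ be any map on $\bits^n$ for which every value has at most $2^{n-a-49}$ preimages. Then for some $j$, the map $u\mapsto f(\tau_j(wu))$ is spread for at least half of the strings $w\in\bits^{n-\sigma}$.
\end{lemma}

\begin{proof}
Fix $f$ and let $\tau$ be a random permutation. If $\tau$ fails, we can select $T/(2M)$ strings~$w$, and for each of them a nonempty set of at most $2^a$ values of $f$ together with $M/8$ strings $u$ for which $f(\tau(wu))$ is in this set. Since $T^{2^a}\le2^M$, the number of possible selections is at most
\[
  2^{T/M}\cdot\big(2^M\cdot2^M\big)^{T/(2M)}\;\le\;2^{2T}.
\]
A selection concerns $T/16$ different arguments of~$\tau$, and restricts the image of each to a set of size at most $2^{-49}T$. Reveal these images one by one. At each step at least $T/2$ strings are still available. So all restrictions hold with probability at most $(2^{-48})^{T/16}=2^{-3T}$, and $\tau$ fails with probability at most~$2^{-T}$.

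Only the partition of $\bits^n$ into the preimages of $f$ matters, and there are at most $2^{nT}$ partitions. Hence, with positive probability, $n+1$ independent permutations work for all~$f$. We find them by exhaustive search.
\end{proof}

\noindent
The second lemma says that most strings are close to any large set.

\begin{lemma}\label{lem:expand}
Let $k\ge1$ be an integer and let $A\subseteq\bits^n$ have size at least $2^{n-k}$. For all but a fraction $1/n$ of the $n$-bit strings $x$, there exists $x'\in A$ with $\id(x,x')\le k+O(\log(n+k))$.
\end{lemma}

\begin{proof}
Let $B\subseteq\bits^n$ have size at least $T/n$. A random permutation maps no element of $B$ into $A$ with probability at most $(1-2^{-k})^{T/n}$. For $2n2^k$ independent permutations, this happens for all of them with probability at most $e^{-2T}$. There are at most $4^T$ pairs $(A,B)$, and $4<e^2$. So given $n$ and $k$ we can compute a list of $2n2^k$ permutations such that, for all $A$ and $B$ of these sizes, one of them maps an element of $B$ into~$A$.

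Thus fewer than $T/n$ strings are mapped into $A$ by no permutation in the list. Each permutation in the list, and its inverse, is described by $k+O(\log(n+k))$ bits.
\end{proof}

\section{Invariant maps, the dichotomy}

\begin{proposition}\label{prop:main}
There exists a constant $c$ for which the following holds. Let $n\ge2$, let $f\colon\bits^n\to\bits^*$, and let $a\le b$ be positive integers such that for all $n$-bit $x$ and~$y$,
\begin{align}
  \id(x,y)\le c\log n \quad&\Longrightarrow\quad \id(f(x),f(y))\le a, \tag{\texttt{a}}\label{eq:a}\\
  \id(x,y)\le 2a+c\log n \quad&\Longrightarrow\quad \id(f(x),f(y))\le b. \tag{\texttt{b}}\label{eq:b}
\end{align}
Then either $\K(x\mid f(x))\le4b+O(\log n)$ for all but a fraction $1/n$ of the strings $x$, or there exists $z$ such that $\id(f(x),z)\le b$ for all but a fraction $1/n$ of them. If every value has at most $2^a$ preimages, then $\K(x\mid f(x))\le3b+O(\log n)$ for all~$x$. All constants depend only on the optimal machine.
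\end{proposition}

\noindent
This implies Theorem~\ref{th:main}. Indeed, for an invariant map we can satisfy \eqref{eq:a} with $a\le O(\log n)$. If the number of preimages is polynomial, we can also make $2^a$ exceed it. Applying invariance again, we satisfy \eqref{eq:b} with $b\le O(\log n)$. The version with $o(n)$ follows in the same way.

\begin{proof}
Let $\sigma=2a+\lceil\log n\rceil+3$. If $\sigma\ge n$ or $b>n$, then $n\le2b+O(\log n)$, and everything follows from $\K(x\mid f(x))\le n+O(\log n)$. So assume $\sigma<n$ and $b\le n$.

Let $\tau_0$ be the identity and let $\tau_1,\ldots,\tau_{n+1}$ be given by Lemma~\ref{lem:clusters}. These permutations and all signatures are computable from the parameters, which are at most~$n$. A signature has at most $2n+2$ permutations. Hence, for a large enough constant $c$, for all $j,w,u,v$ and all $\pi$ in the signature of~$w$,
\begin{equation}\label{eq:cluster}\tag{*}
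  \id\big(\tau_j(wu),\,\tau_j(w\pi(u))\big)\le c\log n
  \qquad\text{and}\qquad
  \id\big(\tau_j(wu),\,\tau_j(wv)\big)\le2a+c\log n .
\end{equation}
We also take $c$ so large that the distance in Lemma~\ref{lem:expand} is at most $c\log n$ for $k=1$, and at most $2a+c\log n$ for $k=a+49$. This choice of $c$ does not depend on $f$, $a$ or~$b$.

\medskip\noindent
{\em Claim. If the map $\varphi(u)=f(\tau_j(wu))$ is spread, then $\K(x\mid f(x))\le3b+O(\log n)$ for every string of the form $x=\tau_j(wv)$.}

\smallskip
Let $y=f(x)$. Consider the graph whose vertices are the strings $z$ with $\K(z\mid y)\le b$, and which has an edge from $z$ to $z'$ if $\K(z'\mid z)\le a$. It is a host, and it can be enumerated given $y$, $a$ and~$b$. By \eqref{eq:cluster} and \eqref{eq:b}, all values of $\varphi$ are vertices. By \eqref{eq:cluster} and \eqref{eq:a}, all pairs $(\varphi(u),\varphi(\pi(u)))$ are edges. So the signature of $w$ fits, and Lemma~\ref{lem:decode} gives $\K(w\mid y)\le b+O(\log n)$. To obtain $x$ we also specify $j$, $v$ and the parameters, which takes $2a+O(\log n)$ bits. This proves the claim.

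\medskip
If every value has at most $2^a$ preimages, then $2^a$ values have at most $2^{2a}\le M/8$ preimages. So the claim applies with $j=0$ to every $w$, and the last statement of the proposition follows. For general $f$ there are two cases.

Suppose that some value $z$ has more than $2^{n-a-49}$ preimages. By Lemma~\ref{lem:expand}, all but a fraction $1/n$ of the strings $x$ are within distance $2a+c\log n$ of such a preimage. For these strings, \eqref{eq:b} gives $\id(f(x),z)\le b$.

Otherwise, by Lemma~\ref{lem:clusters} and the claim, at least half of all strings $x'$ satisfy $\K(x'\mid f(x'))\le3b+O(\log n)$. By Lemma~\ref{lem:expand}, all but a fraction $1/n$ of the strings $x$ are within distance $c\log n$ of such an~$x'$. For them, \eqref{eq:a} gives
\[
  \K(x\mid f(x))\;\le\;\K(f(x')\mid f(x))+\K(x'\mid f(x'))+\K(x\mid x')+O(1)\;\le\;4b+O(\log n).\qedhere
\]
\end{proof}

\section{$\id$ is rigid and has no computable copy}

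We first show that bounded distances control all distances. Let $\Lambda$ be the empty string.

\begin{lemma}\label{lem:chain}
There exists a constant $c$ such that any strings $x$ and $y$ are connected by a chain of $O(\id(x,y))$ strings in which consecutive strings are at distance at most~$c$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be shortest programs for $y$ given $x$ and for $x$ given~$y$. Go from $x$ to $\langle x,\Lambda,\Lambda\rangle$, and append one bit at a time until $\langle x,p,q\rangle$ is reached. This triple is at constant distance from $\langle y,p,q\rangle$. Then erase $p$ and $q$ one bit at a time, and go to~$y$.
\end{proof}

\begin{lemma}\label{lem:coarse}
Suppose that $\id(f(x),f(y))$ is bounded on every set of pairs on which $\id(x,y)$ is bounded, and that the values of $f$ have a bounded number of preimages. Then
\[
  \id(f(x),f(y))\le O(\id(x,y))\qquad\text{and}\qquad\K(x\mid f(x))\le O(\log\K(x)).
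\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:chain} and the triangle inequality. In particular, $f$ is invariant. Let $n=\K(x)$ and let $w$ be the first shortest program for~$x$. Then $\id(x,w)\le O(\log n)$, and hence $\id(f(x),f(w))\le O(\log n)$. Since $w$ has length $n$, the last statement of Theorem~\ref{th:main} gives $\K(w\mid f(w))\le O(\log n)$. So we can go from $f(x)$ to $f(w)$, to $w$, and to $x$, using $O(\log n)$ bits in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nocopy}]
Suppose that $d$ is a computable metric and $g\colon\mathbb N\to\bits^*$ is a coarse equivalence.

We first make $g$ injective. Choose an integer $r$ such that $g(p)=g(q)$ implies $d(p,q)<r$. We define a decidable set $P$ by considering the natural numbers in order. For a number $p$, we compute its distances to the earlier elements of $P$ with error at most~$1$, and we add $p$ to $P$ if all the results exceed $r+1$. Then $g$ is injective on $P$, and every number is within distance $r+2$ of~$P$. Hence there is a map $f\colon\bits^*\to P$ such that
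\[
  \id(g(f(x)),x)\le O(1)\ \text{ for all $x$,}\qquad f(g(p))=p\ \text{ for all $p\in P$.}
\]

We check that $f$ satisfies the assumptions of Lemma~\ref{lem:coarse}. The preimages of $p$ are at bounded distance from $g(p)$, so their number is bounded. Next, if $\id(x,y)$ is bounded on a set of pairs, then $d(f(x),f(y))<R$ on this set for some integer~$R$. For $p\in P$, the set $\{q\in P:d(p,q)<R\}$ can be enumerated given~$p$. Its size is bounded independently of $p$, because $g$ maps it injectively into a ball of bounded radius around~$g(p)$. Hence $\id(f(x),f(y))$ is bounded.

We apply the lemma to $x=g(p)$ with $p\in P$. This gives $\K(g(p))\le\K(p)+O(\log\K(g(p)))$, and so $\K(g(p))\le O(\K(p))$. Let $p_0=f(\Lambda)$. Lemma~\ref{lem:chain} and the triangle inequality for $d$ give $d(f(x),p_0)\le O(\K(x))$. Together,
\[
  d(p,p_0)\;\le\;O(\K(p))\qquad\text{for all }p\in P.
\]
The set $P$ is infinite and its balls are finite, so the left side is unbounded. Given $m$, we can search for $p\in P$ with $d(p,p_0)>m$. The first one found has complexity $O(\log m)$. For large $m$ this is a contradiction.
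\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
(a) Strings with the same image are at bounded distance. So Lemma~\ref{lem:coarse} applies to~$f$, and gives $\K(x\mid f(x))\le O(\log\K(x))$. Taking $y=\Lambda$ in the lemma gives $\K(f(x))\le O(\K(x))$. Choose a map $h$ with $\id(f(h(y)),y)\le O(1)$. Since $f$ is a coarse equivalence, $h$ also satisfies the assumptions of the lemma, and $\id(h(f(x)),x)\le O(1)$. Therefore
\[
  \K(f(x)\mid x)\;\le\;\K\big(f(x)\mid h(f(x))\big)+O(1)\;\le\;O(\log\K(f(x)))\;\le\;O(\log\K(x)).
\]

(b) Two $n$-bit strings with the same image are at distance $o(n)$, so each value has at most $2^{o(n)}$ preimages of length~$n$. By Proposition~\ref{prop:main}, $\K(x\mid f(x))\le o(n)$ for all $n$-bit~$x$. Taking $y=\Lambda$ in the assumption gives $\K(f(x))=s\K(x)+o(n)$. By symmetry of information,
\[
  \K(f(x)\mid x)\;=\;(s-1)\K(x)+o(n).
\]
Hence $s\ge1$, and it remains to exclude $s>1$.

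Assume $s>1$. Let $x$ be an $n$-bit string with $\K(x)\ge n$, and let $p$ be the first shortest program for $f(x)$ given~$x$. Its length is $(s-1)n+o(n)$, and $\K(p\mid x)\ge|p|-O(1)$. Thus $\I(x:p)\le O(\log n)$. By \eqref{eq:EI} this means $\id(x,p)=\max\{\K(x),\K(p)\}+O(\log n)$. The map $f$ multiplies both sides by $s$, up to~$o(n)$. Using \eqref{eq:EI} again, we get
\[
  \I(f(x):f(p))\;\le\;o(n).
\]
However, $\K(p\mid f(p))\le o(n)$. Also $\K(p\mid f(x))\le o(n)$, since $p$ is computable from $x$, $f(x)$ and~$|p|$. By \eqref{eq:common}, the mutual information above is at least $\K(p)-o(n)=(s-1)n-o(n)$, which is a contradiction.
\end{proof}

\section{$\nid$ has no upper semicomputable copy with small error}

A constant error in $\nid$ corresponds to a linear error in~$\id$. So we now use signatures of exponential size, and we need a bound on the size of balls.

\begin{lemma}\label{lem:ball}
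Fix $0<\rho<1$. For every $x$, at most $2^{\frac{\rho}{1-\rho}\K(x)+O(1)}$ strings $z$ satisfy $\nid(x,z)\le\rho$.
\end{lemma}

\begin{proof}
Let $k=\max\{\K(x),\K(z)\}$. Then $k\le\K(x)+\K(z\mid x)+O(1)\le\K(x)+\rho k+O(1)$. Hence $\K(z\mid x)\le\rho k\le\frac{\rho}{1-\rho}\K(x)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nid}(a)]
Let $d$ be an upper semicomputable $\frac1{10}$-copy, with bijection~$g$. We first show that
\begin{equation}\label{eq:names}\tag{**}
  \K(g(p))\;\le\;O(\K(p))\qquad\text{for all }p.
\end{equation}
Let $x=g(p)$ and $n=\K(x)$. We may assume that $n$ is large. Let $w$ be the first shortest program for $x$, and use the parameters
\[
  \sigma=\lceil0.4\,n\rceil,\qquad a=\lceil0.38\,n\rceil,\qquad b=\lceil0.97\,n\rceil .
\]
For $u\in\bits^\sigma$, let $x_u=\langle w,u\rangle$ and $\varphi(u)=g^{-1}(x_u)$. The map $\varphi$ is injective and $2^a\le2^\sigma/8$, so it is spread.

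We have $\K(x\mid x_u)\le O(1)$ and $\K(x_u\mid x)\le0.4\,n+O(\log n)$. By symmetry of information, $\K(x_u)=n+\K(x_u\mid x)+O(\log n)$. Hence $\nid(x,x_u)\le\frac27+o(1)$. For $\pi$ in the signature of $w$ we have $\id(x_u,x_{\pi(u)})\le O(\log n)$, and hence $\nid(x_u,x_{\pi(u)})\le o(1)$. Therefore
\[
  d(p,\varphi(u))<0.39\qquad\text{and}\qquad d\big(\varphi(u),\varphi(\pi(u))\big)<0.11 .
\]

Given $p$ and $n$, we enumerate the following host. Its vertices are the first $2^b$ numbers $q$ for which we find $d(p,q)<0.39$. For each vertex $q$, we take the first $2^a$ numbers $q'$ for which we find $d(q,q')<0.11$, and we draw an edge from $q$ to those that are vertices. If there are fewer such numbers, we take all of them.

These limits remove nothing that we need. If $d(p,q)<0.39$, then $\nid(x,g(q))<0.49$. By Lemma~\ref{lem:ball} there are fewer than $2^b$ such $q$, because $\frac{49}{51}<0.97$. If $d(\varphi(u),q')<0.11$, then $\nid(x_u,g(q'))<0.21$. There are fewer than $2^a$ such $q'$, because $\frac{21}{79}\cdot1.4<0.38$. So the signature of $w$ fits in the host. By Lemma~\ref{lem:decode},
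\[
  n\;\le\;\K(p)+\K(w\mid p)+O(1)\;\le\;\K(p)+0.97\,n+O(\log n),
\]
and \eqref{eq:names} follows.

Now, given $m$, search for a number $p$ such that $d(p,q)<0.11$ for at least $2^m$ numbers~$q$. The search ends, because if $\K(x)$ is large enough, then $\nid(x,\langle x,u\rangle)<0.01$ for all $m$-bit~$u$. The number $p$ that is found has complexity $O(\log m)$. By Lemma~\ref{lem:ball}, it satisfies $\K(g(p))\ge m-O(1)$. For large $m$ this contradicts~\eqref{eq:names}.
\end{proof}

\section{Copies of $\nid$ with one update, the construction}

It remains to prove items (b) and (c) of Theorem~\ref{th:nid}.

\medskip\noindent
{\em Proof idea.} The name of a string contains a guess for its complexity and a guess for a prefix of Chaitin's number~$\Omega$. If the guesses are right, they determine the distances to all strings of comparable complexity. Names with wrong guesses cannot be discarded, since every name must denote a string. We let them denote points on a random line over a large field. Two such points are almost independent, so when a guess turns out to be wrong, the estimates that relied on it can be replaced by~$1$.

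\medskip
We use the approximations $\K_t$ and $\Omega_t$ from appendix~\ref{sec:facts}, and we define $\id_t$ from $\K_t$ in the same way as $\id$ from~$\K$. Fix an integer $\lambda\ge100$. Constants in $O(\cdot)$ may depend on it.

\medskip\noindent
{\em Names.} A triple $p=(x,m,\omega)$ with $m\in\mathbb N$ is {\em alive} at stage $t$ if
\[
  \K_t(x)=m\qquad\text{and}\qquad\Omega_t\pre 8\lambda m=\omega .
\]
A {\em name} is a triple that is alive at some stage, and $m$ is its {\em level}. Since the approximations are monotone, the stages at which a name is alive form an interval. The name is {\em born} at the first of these stages, and it is {\em dead} after the last one, if there is a last one. A name that never dies is {\em permanent}. Each string $x$ has exactly one permanent name, and its level is~$\K(x)$. The set of names is infinite and enumerable, so we identify it with $\mathbb N$ in a computable way.

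For a name $p$ of level $m$, let $\ell(p)$ be the least power of $2$ that is at least $\lambda^3m$. There are at most $2^{(8\lambda+1)m}$ names of level~$m$, and hence fewer than $2^\ell$ names with $\ell(p)=\ell$. In the order of their enumeration, we assign to these names different elements $i(p)$ of the field with $2^\ell$ elements.

\medskip\noindent
{\em Meanings.} From its birth on, a name $p=(x,m,\omega)$ has a {\em meaning} $g_t(p)$ and a {\em size}.
\begin{itemize}[leftmargin=*]
\item While $p$ is alive, its meaning is $x$ and its size is~$m$.
\item When $p$ is dead, its size is $\ell=\ell(p)$ and its meaning is
\[
  g_t(p)\;=\;\big\langle\,p,\ \Omega_t\pre m,\ A+i(p)B\,\big\rangle,
\]
where the field elements $A$ and $B$ are the third and fourth blocks of $\ell$ bits of~$\Omega_t$.
\end{itemize}
The meaning is eventually constant, and we denote its final value by~$g(p)$.

\medskip\noindent
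{\em Estimates.} Let $p\ne q$ be names and let $t$ be the later of their stages of birth. Let $s\ge s'$ be their sizes at stage~$t$, in decreasing order. Define
\[
  d_0(p,q)\;=\;
  \begin{cases}
    \min\big\{1,\ \id_t(g_t(p),g_t(q))/s\big\} & \text{if } s\le\lambda s',\\
    1 & \text{otherwise.}
  \end{cases}
\]
The pair is {\em spoiled} if after stage $t$ one of the two names dies or changes its meaning. Let $d(p,q)=1$ if the pair is spoiled, and $d(p,q)=d_0(p,q)$ otherwise. Let $d(p,p)=d_0(p,p)=0$. {\em End of the construction.}

\medskip
The function $d_0$ is computable, and the spoiled pairs can be enumerated. So $d$ is lower semicomputable with at most one update per pair.

\section{Copies of $\nid$ with one update, the error}

In this section $o(1)$ denotes a term that tends to $0$ when the larger of the levels of two names grows. Only finitely many pairs have both levels below a given bound. Hence we may assume that the larger level is large.

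\begin{lemma}\label{lem:dead}
If a name $p$ has final size $s$, then
\[
  s-O(\log s)\;\le\;\K(g(p))\;\le\;(1+\tfrac1\lambda)s+O(1).
\]
If $p\ne q$ and both names die, then $\nid(g(p),g(q))\ge1-\frac2\lambda-o(1)$.
\end{lemma}

\begin{proof}
For a permanent name, $\K(g(p))=s$. Suppose that $p$ has level $m$ and dies, so that $s=\ell=\ell(p)$. Then $\K(g(p))\le\ell+(8\lambda+2)m+O(\log\ell)$, and the upper bound follows from $m\le\ell/\lambda^3$. From $g(p)$ and the first, second and fourth blocks of $\Omega$ we can compute $\Omega\pre4\ell$. This prefix is incompressible, which gives the lower bound.

Now suppose that $q$ also dies and that $\ell'=\ell(q)\le\ell$. We claim that $\Omega\pre4\ell$ can be computed from $g(p)$, $g(q)$ and $4\ell-\ell-\ell'$ more bits. If $\ell'=\ell$, then $i(p)\ne i(q)$, so the two meanings determine $A$ and $B$, and we supply the first two blocks. If $\ell'<\ell$, then $4\ell'\le2\ell$, so the blocks $A',B'$ used for $q$ are disjoint from $A$ and~$B$. We supply all bits outside $A$ and~$A'$, and recover these two blocks from the meanings.

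Hence $\K(g(p),g(q))\ge\ell+\ell'-O(\log\ell)$. Subtracting the upper bound for $\K(g(q))$, we obtain $\K(g(p)\mid g(q))\ge(1-\frac1\lambda)\ell-O(\log\ell)$. The denominator of $\nid$ is at most $(1+\frac1\lambda)\ell+O(1)$, and the lemma follows.
\end{proof}

\noindent
We also use the following consequence of fact~(F7).
\begin{itemize}
\item[($\dagger$)] From the birth of a permanent name of level $m'$ on, the prefix $\Omega_t\pre8\lambda m'$ is final. If $m'$ is large, then so are $\K_t(\cdot)$ and $\K_t(\cdot\mid\cdot)$ on all strings of complexity at most $2\lambda m'$.
\end{itemize}

\begin{lemma}\label{lem:spoiled}
With finitely many exceptions, if $(p,q)$ is spoiled and $q$ is permanent of level $m'$, then $p$ dies and $\ell(p)>2\lambda m'$.
\end{lemma}

\begin{proof}
The name $q$ never changes. So $p=(x,m,\omega)$ dies or changes its meaning after the birth of~$q$. In both cases it is eventually dead. Suppose that $\ell(p)\le2\lambda m'$. Then $m\le m'$, so $m'$ is large. From its birth on, the status and the meaning of $p$ depend only on $\K_t(x)$ and $\Omega_t\pre4\ell(p)$. Since $\K(x)\le m$, both are final at the birth of $q$ by~($\dagger$). So the pair is not spoiled, which is a contradiction.
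\end{proof}

\begin{lemma}\label{lem:error}
$|d(p,q)-\nid(g(p),g(q))|\;\le\;\frac2\lambda+o(1)$.
\end{lemma}

\begin{proof}
Write $\nu=\nid(g(p),g(q))$. If $p=q$, then $\nu\le o(1)$. Assume $p\ne q$. Let $k\ge k'$ be the complexities of the two final meanings. By \eqref{eq:EI},
\[
  1-k'/k-o(1)\;\le\;\nu\;\le\;1+o(1).
\]

Suppose that the pair is spoiled, so that $d(p,q)=1$. If both names die, we apply Lemma~\ref{lem:dead}. Otherwise Lemmas \ref{lem:dead} and~\ref{lem:spoiled} give $k'/k\le\frac1{2\lambda}+o(1)$, and we use the displayed inequality.

Suppose that the pair is not spoiled. Then the meanings and the sizes $s\ge s'$ at stage $t$ are final. If $s>\lambda s'$, then $d(p,q)=1$, and Lemma~\ref{lem:dead} gives $k'/k\le\frac2\lambda+o(1)$. Finally, let $s\le\lambda s'$. A name born at stage $t$ is alive at that stage, and since the pair is not spoiled, it is permanent. Its level equals its size, which is at least $s/\lambda$. Both meanings have complexity at most~$2s$. So by~($\dagger$), $\id_t$ equals $\id$ on this pair, and $d(p,q)=\min\{1,\nu k/s\}$. By Lemma~\ref{lem:dead} we have $|k/s-1|\le\frac1\lambda+o(1)$, and the lemma follows.
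\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nid}(b)]
We must replace $g$ by a bijection. The map $g$ is a bijection from the permanent names to the strings, and it is injective on the other names. Let $g'(p)$ be $g(p)$ followed by one bit that tells whether $p$ is permanent. Then $g'$ is an injection from names to strings, and the map from a string to its permanent name is an injection in the other direction. The Cantor--Bernstein construction gives a bijection $h$ with $h(p)\in\{g(p),g'(p)\}$ for all~$p$. Since $\id(h(p),g(p))\le O(1)$, replacing $g$ by $h$ changes normalized distances by~$o(1)$.

Choose $\lambda>2/\varepsilon$. By Lemma~\ref{lem:error}, the error of $d$ exceeds $\varepsilon$ on only finitely many pairs. For these pairs we store the exact rational values in the algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nid}(c)]
Let $\lambda=100$ and $\delta=1/(40\lambda^7)$. Call a pair {\em close} if $d_0(p,q)\le1/4$. This property is decidable. Again write $\nu=\nid(g(p),g(q))$. If a pair is not close, then $d(p,q)>1/4$, and Lemma~\ref{lem:error} gives $\nu\ge1/5-o(1)$. We show that close pairs satisfy
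\[
  \nu\;\le\;1-4\delta+o(1).
\]
If $p=q$ or the pair is not spoiled, this follows from Lemma~\ref{lem:error}.

Consider a close spoiled pair $p=(x,m,\omega)$, $q=(x',m',\omega')$, and let $\mu=\min\{m,m'\}$. At stage $t$ the sizes are within a factor $\lambda$ of each other, and each size lies between the level and $2\lambda^3$ times the level. So $m$ and $m'$ are within a factor $2\lambda^4$, and both are large. By Lemma~\ref{lem:dead}, both final meanings have complexity at most $5\lambda^7\mu$. By \eqref{eq:EI} it is enough to prove that $\I(g(p):g(q))\ge\mu/2$.

If both names die, then both meanings contain $\Omega\pre\mu$, and we apply~\eqref{eq:common}. Otherwise we may assume that $q$ is permanent. By Lemma~\ref{lem:spoiled}, $\ell(p)>2\lambda m'$. Since the sizes at stage $t$ are within a factor $\lambda$, the name $p$ was alive at that stage and $m\le\lambda m'$. By~($\dagger$), $\K(x)=m$. Also $\K(x')=m'$, and closeness gives $\id(x,x')\le\frac14\max\{m,m'\}$. The string $x$ is computable from $g(p)$, and $g(q)=x'$. We apply \eqref{eq:common} with $w$ equal to the more complex of $x$ and $x'$, and obtain $\I(g(p):g(q))\ge\frac34\mu-O(\log\mu)\ge\mu/2$.

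Now let $d^*(p,q)=\frac12-\delta$ for close pairs, and $d^*(p,q)=\frac12+\delta$ for all other pairs. This function is computable, and by the two bounds above, $|d^*(p,q)-\nu|\le\frac12-\delta+o(1)$. We replace $g$ by $h$ and correct finitely many values as before. The result is a computable $\varepsilon$-copy with $\varepsilon=\frac12-\frac\delta2$.
\end{proof}

\appendix

\section{Properties of Kolmogorov complexity}\label{sec:facts}

We fix an optimal prefix-free machine. $\K(x\mid y)$ is the least length of a program that outputs $x$ on condition $y$, and $\K(x)=\K(x\mid\Lambda)$. These values are at least~$1$. Numbers and tuples are identified with strings in a computable way. Logarithms are binary, and $O(\log k)$ stands for $O(\log(k+2))$. A real-valued function $d$ is {\em upper semicomputable} if one can enumerate the true statements $d(p,q)<r$ with rational~$r$. It is {\em lower semicomputable} if the same holds for $d(p,q)>r$. For the facts below, see~\cite{livitanyi,suv}.

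\begin{itemize}
\item[(F1)] $\K(x\mid z)\le\K(x\mid y)+\K(y\mid z)+O(1)$. Hence $\id$ satisfies the triangle inequality up to a constant. Also $\id(x,\Lambda)=\K(x)+O(1)$.

\item[(F2)] At most $2^k$ strings satisfy $\K(x\mid y)\le k$, and they can be enumerated given $y$ and~$k$. Conversely, if a fixed algorithm enumerates at most $2^k$ strings given $y$ and $k$, then each of them satisfies $\K(x\mid y)\le k+O(\log k)$.

\item[(F3)] The {\em first} shortest program $w$ for $x$ is the one that halts first when all programs of length $\K(x)$ are run in parallel. It is computable from $x$ and $\K(x)$, so $\id(x,w)\le O(\log\K(x))$. First shortest conditional programs are defined in the same way.

\item[(F4)] {\em Symmetry of information.} Let $k=\max\{\K(x),\K(y)\}$. Then $\K(x,y)=\K(x)+\K(y\mid x)+O(\log k)$. The mutual information $\I(x:y)=\K(x)+\K(y)-\K(x,y)$ lies between $-O(1)$ and $\min\{\K(x),\K(y)\}+O(1)$, and
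\begin{equation}\label{eq:EI}
  \id(x,y)\;=\;k-\I(x:y)+O(\log k).
\end{equation}

\item[(F5)] If $x$, $y$ and $w$ have complexity at most $k$, then (F1) and (F4) give
\begin{equation}\label{eq:common}
  \I(x:y)\;\ge\;\K(w)-\K(w\mid x)-\K(w\mid y)-O(\log k).
\end{equation}

\item[(F6)] Chaitin's number $\Omega$ is the limit of a computable increasing sequence of rationals $\Omega_t\in(0,1)$. We write $\alpha\pre j$ for the first $j$ binary digits of~$\alpha$. Then $\K(\Omega\pre j)\ge j-O(1)$. In particular $\Omega$ is irrational, and $\Omega_t\pre j=\Omega\pre j$ for large~$t$.

\item[(F7)] Let $\K_t$ be defined like $\K$, but using only programs whose length and running time are at most~$t$. Its value is $\infty$ if there is no such program. For large $m$, if $\Omega_t\pre3m=\Omega\pre3m$, then $\K_t(x)=\K(x)$ and $\K_t(x\mid y)=\K(x\mid y)$ for all $x,y$ of complexity at most~$m$.

Indeed, take a shortest program for $x$, or for $x$ given $y$, and let $t'$ be the maximum of its length and its running time. Then $\K(t')\le2m+O(1)$. If $t'>t$, then $\Omega\pre3m=\Omega_{t'}\pre3m$ has complexity at most $2m+O(\log m)$, which contradicts~(F6).
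\end{itemize}

\end{document}
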